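\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HH}{HH}
\newcommand{\kk}{{\bf k}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The homotopy lifting formula for the Gerstenhaber bracket via a mapping cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Volkov's formula for the Gerstenhaber bracket on an arbitrary projective bimodule resolution. A diagonal approximation and the homotopy liftings of two cocycles are the components of one chain map to a mapping cone, and the bracket is the pullback of a fixed cocycle on this cone. The formula then follows from the uniqueness, up to homotopy, of a lift through a quasi-isomorphism. No independence of choices has to be verified.
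\end{abstract}

\section{Introduction}

Fix a field $\kk$ and an associative $\kk$-algebra $A$ with unit. Gerstenhaber \cite{G} defined a graded Lie bracket on the Hochschild cohomology $\HH^*(A)$ by a formula on the bar resolution. Negron and Witherspoon \cite{NW} carried this formula over to resolutions satisfying some additional hypotheses. Volkov \cite[Theorem 4]{V} then expressed the bracket on every projective bimodule resolution, in terms of maps that he called homotopy liftings. A textbook account of this method is \cite[Section 6.3]{W}.

The proof in \cite{V} removes the choices one at a time. It shows that the class given by the formula is independent of the homotopy liftings, then of the diagonal approximation, and then of the resolution. The last two steps require constructing new homotopy liftings from old ones, and the last one also uses independence of the cocycles that represent the given classes. After that the formula is evaluated on the bar resolution with the help of \cite{NW}. Later works interpret homotopy liftings through $A_\infty$-coderivations \cite{NVW}, relate them in \cite{VW} to Schwede's loops of extensions \cite{S}, and transport them along monoidal functors \cite{KW}. In \cite{NVW} the identification with Gerstenhaber's bracket is taken from \cite{V}.

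Here all the independence arguments are replaced by one observation: a certain triangular map, with augmentations on its diagonal, is a quasi-isomorphism. Our model is the cup product. It can be computed on any resolution $P$ because $f\ot g$ is a fixed cocycle on $P\ot_AP$, and a comparison morphism to $P\ot_AP$ is unique up to homotopy. We enlarge $P\ot_AP$ to a complex $Z$ on which the bracket is a fixed cocycle as well. Volkov's formula and Gerstenhaber's formula are its pullbacks along two lifts of the same homotopy class through the triangular map, and so they agree. The same map gives the existence of homotopy liftings, and a description of the bracket that involves neither liftings nor a diagonal.

Two computations are borrowed, and both are proved below. Lemma~\ref{bar} on the bar resolution is the calculation of \cite[Section 2]{NW} that is also used in \cite{V}. The cancellation \eqref{cancel} appears in \cite{V} in the comparison of two diagonals. Regarding null-homotopies as maps to a cone is the classical device behind Toda brackets. What we add is the complex $Z$ together with Lemma~\ref{key}.

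\section{The bracket via the bar resolution}

All complexes are complexes of $A$-bimodules with differentials $d:X_i\to X_{i-1}$. We write $A[t]$ for the bimodule $A$ placed in degree $-t$, and $A$ for $A[0]$. A {\it map of degree $r$} is a bimodule homomorphism $u:X\to Y$ such that $u(X_i)\subset Y_{i-r}$. We put $|u|=r$ and
$$
\partial u=du-(-1)^{|u|}ud,\qquad\mbox{so that}\qquad \partial(uv)=(\partial u)v+(-1)^{|u|}u\,\partial v.
$$
The map $u$ is {\it closed} if $\partial u=0$, and $u\sim v$ means that $u-v=\partial s$ for some $s$. A {\it chain map} is a closed map of degree $0$, and a {\it cocycle} on $X$ is a closed map $X\to A$. Composition with closed maps preserves the relation $\sim$.

We identify $A\ot_AX$ and $X\ot_AA$ with $X$. Maps are tensored over $A$ by the rule $(u\ot v)(x\ot y)=(-1)^{i|v|}u(x)\ot v(y)$ for $x\in X_i$. A tensor product of closed maps is closed. In particular, every cocycle $f$ on $X$ gives a closed map
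$$
F_f=f\ot 1-1\ot f:X\ot_AX\to X.
$$

The bar resolution $B$ has the terms $B_r=A^{\ot_\kk(r+2)}$ for $r\ge0$ and the differential
$$
d(a_0\ot\dots\ot a_{r+1})=\sum_{i=0}^r(-1)^ia_0\ot\dots\ot a_ia_{i+1}\ot\dots\ot a_{r+1}\qquad(r>0).
$$
Its augmentation $\mu_B:B\to A$ is the multiplication on $B_0$. The cocycles on $B$ modulo $\sim$ form $\HH^*(A)$. We abbreviate $1\ot a_1\ot\dots\ot a_r\ot1$ to $\la a_1|\dots|a_r\ra$. The standard diagonal
$$
\Delta_B\la a_1|\dots|a_r\ra=\sum_{i=0}^r\la a_1|\dots|a_i\ra\ot\la a_{i+1}|\dots|a_r\ra
$$
is a coassociative chain map $B\to B\ot_AB$, and $(\mu_B\ot1)\Delta_B=1=(1\ot\mu_B)\Delta_B$. Thus $F_{\mu_B}\Delta_B=0$.

For a cocycle $\beta$ on $B$ of degree $m\ge 0$, let $D_\beta:B\to B$ be the map of degree $m-1$ given by
$$
D_\beta\la a_1|\dots|a_r\ra=\sum_{i=0}^{r-m}(-1)^{(m-1)i}\big\la a_1|\dots|a_i\,\big|\,\beta\la a_{i+1}|\dots|a_{i+m}\ra\,\big|\,a_{i+m+1}|\dots|a_r\big\ra.
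$$
If $\alpha$ is a cocycle of degree $n\ge0$, then $\alpha D_\beta$ is Gerstenhaber's circle product $\alpha\circ\beta$. So the {\it Gerstenhaber bracket} is, by definition, the operation induced on $\HH^*(A)$ by
\begin{equation}\label{Gerst}
[\alpha,\beta]=\alpha D_\beta-(-1)^{(n-1)(m-1)}\beta D_\alpha.
\end{equation}

\begin{lemma}[cf.\ \cite{NW}]\label{bar}
For every cocycle $\beta$ on $B$ one has $\mu_BD_\beta=0$ and $\partial D_\beta=F_\beta\Delta_B$.
\end{lemma}
\begin{proof}
The first equality holds because the image of $D_\beta$ lies in positive degrees. For $x\in B_i$ and $y\in B_j$, let $x*y\in B_{i+j+1}$ be their concatenation, with the last factor of $x$ multiplied by the first factor of $y$. Separating the first $i+1$ terms of $d(x*y)$ from the last $j+1$, we find
$$
d(x*y)=dx*y+\mu_B(x)y-(-1)^i\big(x*dy+x\mu_B(y)\big).
$$
This says that the map $G(x\ot y)=(-1)^ix*y$ satisfies $\partial G=F_{\mu_B}$. Now $D_\beta=G(1\ot\beta\ot1)(\Delta_B\ot1)\Delta_B$, and all factors except $G$ are closed. Hence
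$$
\partial D_\beta=(\mu_B\ot\beta\ot1-1\ot\beta\ot\mu_B)(\Delta_B\ot1)\Delta_B=(\beta\ot1-1\ot\beta)\Delta_B,
$$
as required.
\end{proof}

\section{Comparison morphisms and homotopy liftings}

We use the comparison theorem of homological algebra in the following standard form.

\begin{lemma}\label{compare}
Let $X$ be a complex of projective bimodules with $X_i=0$ for $i\ll0$, and let $q:Y\to Y'$ be a quasi-isomorphism. Then, in each degree, $u\mapsto qu$ is a bijection from the closed maps $X\to Y$ modulo $\sim$ to the closed maps $X\to Y'$ modulo $\sim$.
\end{lemma}
\begin{proof}
The cone $C$ of $q$ is acyclic. So for any closed map $X\to C$ one constructs a null-homotopy on $X_i$ by induction on $i$, using projectivity. Thus $\Hom_{A^e}(X,C)$ is acyclic, and this complex is the cone of $\Hom_{A^e}(X,q)$.
\end{proof}

From now on $\mu:P\to A$ is an arbitrary projective bimodule resolution. We fix a comparison morphism, that is, a chain map $\Phi:B\to P$ with $\mu\Phi=\mu_B$. As usual, a cocycle $f$ on $P$ represents the class of $f\Phi$ in $\HH^*(A)$.

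The terms of $P$ are projective right $A$-modules, so $P\ot_A-$ preserves quasi-isomorphisms. Therefore $\mu\ot\mu=\mu(1\ot\mu)$ is a quasi-isomorphism. A {\it diagonal approximation} is a chain map $\Delta:P\to P\ot_AP$ with $(\mu\ot\mu)\Delta=\mu$. It need not be coassociative or counital.

If $f$ and $g$ are cocycles on $P$ of degrees $n$ and $m$, then the sign rule gives $fF_g=(-1)^{nm}g\ot f-f\ot g$. Consequently,
\begin{equation}\label{cancel}
fF_g+(-1)^{nm}gF_f=0\qquad\mbox{and}\qquad\mu F_\mu=0.
\end{equation}

\begin{definition}[\cite{V}]
Let $\Delta$ be a diagonal approximation and $f$ a cocycle on $P$ of degree $n$. A map $\psi_f:P\to P$ of degree $n-1$ is a {\rm homotopy lifting} of $(f,\Delta)$ if
\begin{equation}\label{lifting}
\partial\psi_f=F_f\Delta\qquad\mbox{and}\qquad f\psi+(-1)^n\mu\psi_f\sim0
\end{equation}
for some map $\psi:P\to P$ of degree $-1$ with $\partial\psi=F_\mu\Delta$.
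\end{definition}

Any such $\psi$ has $\mu\psi=0$ for degree reasons. The difference of two of them is closed, and hence null-homotopic by Lemma~\ref{compare}. So one and the same $\psi$ may be used for all cocycles.

Our signs are those of \cite{KW}. The maps called $\phi$ and $\phi_f$ in \cite{V}, where shifted complexes are used, are $\psi$ and $(-1)^n\psi_f$. In that notation the expression \eqref{formula} below reads $(-1)^mf\phi_g+(-1)^{m(n-1)}g\phi_f$.

\section{The bracket via a mapping cone}

Let $f$ and $g$ be cocycles on $P$ of degrees $n,m\ge0$. We define $Z$ as the shifted cone of $(F_\mu,F_f,F_g)$. Explicitly,
\begin{gather*}
Z_i=(P\ot_AP)_i\oplus P_{i+1}\oplus P_{i+1-n}\oplus P_{i+1-m},\\
d(x,y,v,w)=\big(dx,\ F_\mu x-dy,\ (-1)^n(F_fx-dv),\ (-1)^m(F_gx-dw)\big).
\end{gather*}
Here $d^2=0$ because $F_\mu$, $F_f$ and $F_g$ are closed. Denote the four projections by $\pi$, $\pi_\mu$, $\pi_f$, $\pi_g$; the subscripts count as different labels even if some of the cocycles coincide. These maps have degrees $0$, $-1$, $n-1$, $m-1$, and the formula for $d$ says exactly that
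$$
\partial\pi=0\qquad\mbox{and}\qquad\partial\pi_h=F_h\pi\quad\mbox{for }h=\mu,f,g.
$$
It follows that a map $(\Gamma,s_\mu,s_f,s_g):X\to Z$ of degree $0$ is a chain map if and only if
\begin{equation}\label{univ}
\partial\Gamma=0\qquad\mbox{and}\qquad\partial s_h=F_h\Gamma\quad\mbox{for }h=\mu,f,g.
\end{equation}

For two labels $h$ and $k$ we put
$$
c_{h,k}=h\pi_k-(-1)^{(|h|-1)(|k|-1)}k\pi_h:Z\to A.
$$
These maps and $\mu\pi_\mu$ are cocycles. Indeed, by \eqref{cancel},
$$
\partial c_{h,k}=(-1)^{|h|}\big(hF_k+(-1)^{|h||k|}kF_h\big)\pi=0\qquad\mbox{and}\qquad\partial(\mu\pi_\mu)=\mu F_\mu\pi=0.
$$
The cocycle $c_{f,g}$ will give the bracket, while $c_{f,\mu}=f\pi_\mu+(-1)^n\mu\pi_f$ records the second condition in \eqref{lifting}.

\begin{lemma}\label{key}
The chain map
$$
q=\big((\mu\ot\mu)\pi,\ \mu\pi_\mu,\ c_{f,\mu},\ c_{g,\mu}\big):Z\to E=A\oplus A[1]\oplus A[1-n]\oplus A[1-m]
$$
is a quasi-isomorphism.
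\end{lemma}
\begin{proof}
Filter $Z$ by the subcomplexes $\Ker\pi\supset\Ker\pi\cap\Ker\pi_\mu$, and filter $E$ by the sums of its last three and of its last two summands. The map $q$ respects these filtrations. On the three subquotients it induces, up to shifts and signs, the quasi-isomorphisms $\mu\ot\mu$, $\mu$ and $\mu\oplus\mu$. The five lemma finishes the proof.
\end{proof}

\begin{theorem}[{Volkov \cite[Theorem 4]{V}}]\label{main}
Let $\mu:P\to A$ be a projective bimodule resolution with a diagonal approximation $\Delta$. Let $f$ and $g$ be cocycles on $P$ of degrees $n$ and $m$, and let $\psi_f$ and $\psi_g$ be any homotopy liftings of $(f,\Delta)$ and $(g,\Delta)$. Then
\begin{equation}\label{formula}
f\psi_g-(-1)^{(n-1)(m-1)}g\psi_f
\end{equation}
is a cocycle, and it represents the Gerstenhaber bracket of the classes of $f$ and $g$.
\end{theorem}
\begin{proof}
Consider the maps
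\begin{align*}
z_P&=(\Delta,\ \psi,\ \psi_f,\ \psi_g):P\to Z,\\
z_B&=\big((\Phi\ot\Phi)\Delta_B,\ 0,\ \Phi D_{f\Phi},\ \Phi D_{g\Phi}\big):B\to Z.
\end{align*}
By the definition of a homotopy lifting, $z_P$ satisfies \eqref{univ} and $qz_P\sim(\mu,0,0,0)$. Since $F_h(\Phi\ot\Phi)=\Phi F_{h\Phi}$ and $F_{\mu_B}\Delta_B=0$, Lemma~\ref{bar} shows that $z_B$ satisfies \eqref{univ} and $qz_B=(\mu_B,0,0,0)$.

Thus $z_P\Phi$ and $z_B$ are chain maps with $qz_P\Phi\sim qz_B$. By Lemmas~\ref{compare} and~\ref{key} we get $z_P\Phi\sim z_B$, and hence
$$
(c_{f,g}z_P)\Phi\sim c_{f,g}z_B.
$$
The cocycle $c_{f,g}z_P$ is \eqref{formula}, and $c_{f,g}z_B=[f\Phi,g\Phi]$ by \eqref{Gerst}.
\end{proof}

The complex $Z$ and the maps $q$ and $c_{f,g}$ are written down from $P$, $\mu$, $f$ and $g$ alone. This gives a formula with no auxiliary choices.

\begin{corollary}
In the derived category of $A$-bimodules, the bracket of the classes of $f$ and $g$ is the composition
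$$
A\xrightarrow{\ \iota\ }E\xrightarrow{\ q^{-1}\ }Z\xrightarrow{\ c_{f,g}\ }A[1-n-m],
$$
where $\iota$ is the inclusion of the first summand.
\end{corollary}
\begin{proof}
From $qz_B=\iota\mu_B$ we get $c_{f,g}q^{-1}\iota=c_{f,g}z_B\mu_B^{-1}=[f\Phi,g\Phi]\mu_B^{-1}$.
\end{proof}

\begin{Remark}
Lemma~\ref{key} also shows that homotopy liftings exist for every $\Delta$. By Lemma~\ref{compare} there is a chain map $z:P\to Z$ with $qz\sim(\mu,0,0,0)$. The same lemma, applied to $\mu\ot\mu$, gives $\Delta-\pi z=\partial u$ for some $u$. The chain map $z+\partial(u,0,0,0)$ has first component $\Delta$, so its last two components are homotopy liftings of $(f,\Delta)$ and $(g,\Delta)$.
\end{Remark}

\begin{Remark}
For the derived invariance of the bracket, \cite[Section 5]{V} uses a variant of Theorem~\ref{main}. There $P$ is a complex of projective bimodules with $P_i=0$ for $i\ll0$, the map $\mu:P\to A$ is a quasi-isomorphism, and only $(\mu\ot\mu)\Delta\sim\mu$ is assumed. Our proof covers this case, since it uses $qz_P$ only up to homotopy. The one change is that $\mu\psi=0$ becomes $\mu\psi\sim0$. This holds because $\mu\psi$ is a cocycle of degree $-1$ by \eqref{cancel}, and $\HH^{-1}(A)=0$.
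\end{Remark}

\end{document}
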